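\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bN}{\mathbf N}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\title{Existence and universality of the diffusivity\\ between rough parallel plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random flight of a particle between two parallel plates in $\R^{d+1}$, when its successive velocities form a Markov chain with transition operator $P$. Chumley, Feres and Zhang obtained a Brownian limit under two hypotheses: a spectral gap, and the existence of a limiting variance. We remove both for plates whose microstructure is a periodic $C^2$ graph, in every dimension and with no condition of symmetry or curvature. The limit exists if and only if the graph is not a cylinder. The diffusivity is then $(1+p)/(1-p)$ times that of the cosine law, where $p$ is the fraction of the wall at maximal height. For a general $P$ with a spectral gap we identify all subsequential limits and show that the variance hypothesis is necessary as well as sufficient. This hypothesis can fail: every compact interval of positive numbers is the set of limiting diffusivities of a planar wall with finitely many $C^2$ arcs per period.
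\end{abstract}

\section{Introduction and general definitions}

This section describes the problem and what is known about it, and then sets up the model. The results are stated precisely in Section \ref{flight}.

\subsection{The channel experiment and the main question}

A particle is released in the middle of a channel of length $2L$ between two parallel plates, and is scattered at random whenever it meets one of them. Flights nearly parallel to the plates are so long that the displacement between collisions has infinite variance. The mean time of escape is therefore expected to behave like $L^2/(\cD\log L)$. For which surfaces does the diffusivity $\cD$ exist, and what does it reveal about the surface?

B\"orgers, Greengard and Thomann \cite{BGT} treated Maxwell's rule, in which the particle is reflected specularly with probability $p$ and is otherwise re-emitted from equilibrium. They found $\cD=\frac{1+p}{1-p}\cD_0$, where $\cD_0$ is the value for $p=0$; see also \cite{Go}. Chumley, Feres and Zhang \cite[Theorem 1]{CFZ} proved a diffusion limit for a general reversible scattering operator under two hypotheses. One is quasi-compactness. The other, their Assumption 1, is the convergence of a normalized variance. They checked it for some walls made of circular arcs and segments, and left open whether it always holds.

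Work on geometric walls has mostly concerned the plane and has relied on curvature conditions. Spectral gaps are proved in \cite{FZ}, and in \cite{CFG} for symmetric cells whose exposed part is dispersing. Bruin, Kolenbrander and Terhesiu \cite{BKT} proved a central limit theorem for the untruncated displacement, for dispersing cells that meet the plate in tangent circular arcs. They observed that the variance does not depend on the cell.

We answer the question for all $C^2$ periodic graphs in all dimensions (Theorem \ref{smooth}). We also show that Assumption 1 of \cite{CFZ} is exactly the condition for convergence (Theorem \ref{general}), and that it can fail for a billiard wall (Theorem \ref{counter}).

\subsection{Collision operators and microstructures}\label{model}

The channel is $\R^d\times[-r,r]$, with $d\ge1$. A velocity just after a collision is recorded as $v=(u,w)$, where $u\in\R^d$ is horizontal and $w>0$ points away from the plate. The equilibrium law $\nu$ is one of the following:
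\begin{itemize}
\item the \emph{cosine law} $d\mu=c_dw\,d\sigma$, where $\sigma$ is surface measure on the sphere $|v|=s$;
\item a \emph{surface Maxwellian}, proportional to $we^{-\beta|v|^2}dv$.
\end{itemize}
A \emph{collision operator} is a Markov operator $P$ preserving $\nu$, and $V_0,V_1,\dots$ is the stationary chain. Detailed balance is not required.

We write $\|\cdot\|$ for the norm of $L^2(\nu)$, $L^q_0$ for the mean zero functions in $L^q(\nu)$, and $\|P\|_0$ for the norm of $P$ on $L^2_0$. We say that $P$ has a \emph{spectral gap} if $I-P$ is invertible on $L^2_0$. The standing hypothesis of \cite{CFZ} is stronger: $P=P^*$ and $\|P\|_0<1$.

A \emph{Lipschitz wall} is the graph $y=f(x)$ of a $\Lambda$-Lipschitz function on a torus $\mathbb T^d=\R^d/\mathcal L$, with $\max f=0$. The solid lies below the graph, and the opposite plate is its mirror image. Let $|Y|$ be the normalized measure of $Y\subset\mathbb T^d$, and put
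\[
p=|\{f=0\}|,\qquad f_h=\max(f,-h),\qquad \bN=(-\nabla f,1),\qquad \bn=\bN/|\bN|.
\]
The wall is a \emph{cylinder} if $f$ is invariant under all translations along some line. For $d=1$ this means that it is flat.

In geometric arguments we take $s=1$. A particle in state $v$ arrives with velocity $(u,-w)$ at a uniform random point of the plane $y=0$. It undergoes specular reflections and leaves in a state $v'=(u',w')$. We call this trajectory a \emph{passage}. The law of $v'$ given $v$ defines $P$. We give $v$ the law $\mu$ and use three elementary facts.
\begin{itemize}
\item[(B1)] A collision at $x$ changes a velocity $v$ into $R_xv=v+2|v\cdot\bN|\bN/|\bN|^2$. So the vertical component increases at every collision, and the horizontal component changes by at most $\Lambda$ times this increase.
\item[(B2)] Almost every passage has finitely many collisions, all transversal. Time reversal preserves the law of a passage, and exchanges $(u,w)$ with $(-u',w')$. In particular $P$ preserves $\mu$, and $P=P^*$ if $f$ is even.
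\item[(B3)] The expected number of collisions $(x,v)$ of a passage that lie in a set $\mathcal C$ is $c_d\int_{\mathcal C}|v\cdot\bN|\,dx\,d\sigma(v)$. The same formula counts crossings of a Lipschitz graph lying between the wall and the plane $y=0$.
\end{itemize}
Facts (B2) and (B3) follow from the invariance of the flux measure and Poincar\'e recurrence. For (B3), note that by (B1) no set of positive flux can be trapped below $y=0$.

\section{Random flight and diffusivity}\label{flight}

\subsection{Displacements and times between collisions}

A flight with velocity $v$ lasts a time $\tau_b=2r/w$ and has horizontal displacement $Z=2ru/w$. The mean $\bar\tau=\nu(\tau_b)$ is finite. Under $\nu$ the vector $u/|v|$ is uniform in the unit ball. Hence $Z$ is rotation invariant and $\nu(|Z|>t)=1-(1+4r^2/t^2)^{-d/2}$. For $Z_a=Z\one_{\{|Z|\le a\}}$ and unit vectors $\xi$, integration gives
\begin{equation}\label{moments}
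\nu(|Z|>a)=O(a^{-2}),\qquad \|\xi\cdot Z_a\|^2=4r^2\log a+O(1),\qquad \|Z_a\|_4^4=O(a^2).
\end{equation}

Let $X_t$ be the horizontal position, starting from a collision at $X_0=0$. As in \cite{CFZ}, put
\[
n_a=\frac{a^2}{\log a},\qquad X_{a,t}=\frac{X_{n_at}}{a},\qquad \cD_0=\frac{4r^2}{\bar\tau},
\]
and let $N_{a,t}$ be the number of collisions in $(0,n_at]$. For $d=1$ and the cosine law, $\cD_0=4rs/\pi$. Convergence of $X_a$ is understood in law in $C([0,\infty),\R^d)$.

\subsection{Diffusivity, spectrum and mean exit time}

Suppose that $P$ has a spectral gap. For a vector valued $F\in L^2_0$ and $g=(I-P)^{-1}F$, define
\[
\Sigma(F)=\nu\big(gg^{\mathsf T}\big)-\nu\big(Pg\,(Pg)^{\mathsf T}\big),\qquad \eta_a=\frac{\Sigma(Z_a)}{4r^2\log a}.
\]
The matrices $\eta_a$ are bounded, by \eqref{moments}. If $P=P^*$, then $\xi\cdot\eta_a\xi$ is, up to $o(1)$, the integral of $\frac{1+\lambda}{1-\lambda}$ against the normalized spectral measure of $\xi\cdot Z_a$. The additional hypothesis of \cite{CFZ} is the following, where $\gamma>1$ is fixed.

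\begin{assumption}\label{A}
For every $t>0$ and unit vector $\xi$, with $F_a=\xi\cdot Z\,\one_{\{|\xi\cdot Z|\le ar/\log^\gamma a\}}$, the second moment of $a^{-1}\sum_{j=0}^{N_{a,t}}F_a(V_j)$ converges as $a\to\infty$.
\end{assumption}

\begin{theorem}[Diffusion limit]\label{general}
Let $P$ be a collision operator with a spectral gap.
\begin{enumerate}
\item If $\eta_a\to\eta$ along a sequence $a\to\infty$, then along that sequence $X_a$ converges to Brownian motion with covariance matrix $\cD_0\eta$.
\item The following are equivalent: $X_a$ converges; $\eta_a$ converges; Assumption \ref{A} holds.
\end{enumerate}
\end{theorem}

Part 1 is a Markov chain counterpart of the theorems of Bradley \cite{Br} and Shao \cite{Sh} on scalar $\rho$-mixing sequences of infinite variance. Those theorems use an implicit normalization and do not decide whether $\eta_a$ converges.

\begin{corollary}\label{exit}
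Let $d=1$, $\nu=\mu$ and $\|P\|_0<1$. The mean exit time of $X_t$ from $(-L,L)$ is asymptotic to $L^2/(\cD_0\,\eta_L\log L)$ as $L\to\infty$.
\end{corollary}

\subsection{Diffusivity of geometric microstructures}

Our main result needs neither of the hypotheses of \cite{CFZ}.

\begin{theorem}[Smooth walls]\label{smooth}
Let $d\ge1$ and let $f$ be periodic and $C^2$. The following are equivalent:
\begin{enumerate}
\item[(a)] the wall is not a cylinder;
\item[(b)] $\|P\|_0<1$;
\item[(c)] $X_a$ converges as $a\to\infty$.
\end{enumerate}
When they hold, the limit is Brownian motion with covariance matrix $\frac{1+p}{1-p}\,\cD_0I$.
\end{theorem}

Thus a smooth wall has the diffusivity of Maxwell's rule, with the area of its top plateau as the probability of specular reflection. The limit is isotropic even when the wall is not. If the maximum is attained only on a null set, then $\cD=\cD_0$ whatever the shape. The value of the diffusivity holds under less regularity.

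\begin{theorem}[Lipschitz walls]\label{lip}
If the operator of a Lipschitz wall has a spectral gap, then $\eta_a\to\frac{1+p}{1-p}I$. In particular, Assumption \ref{A} holds.
\end{theorem}

The focusing cells of \cite{CFZ} give other values because they have vertical tangents at the top. Such tangents can also destroy the limit. Moreover, $C^2$ cannot be replaced by $C^1$ in Theorem \ref{smooth}.

\begin{theorem}[Counterexamples]\label{counter}
Let $d=1$.
\begin{enumerate}
\item Let $0<\eta_-\le\eta_+<\infty$. There is a wall, given by a continuous graph with finitely many regular $C^2$ arcs per period, such that $P=P^*$, $\|P\|_0<1$, and the set of limit points of $\eta_a$ is $[\eta_-,\eta_+]$. If $\eta_-<\eta_+$, then Assumption \ref{A} fails and $X_a$ does not converge.
\item There is a nonconstant periodic $C^1$ function $f$ for which $X_{a,1}$ does not converge to a nondegenerate normal law.
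\end{enumerate}
\end{theorem}

Part 1 also answers negatively the question in \cite[Section 3]{CFZ} of whether the normalized variance must converge for exponentially $\rho$-mixing sequences. We do not determine which walls with corners at the top have a spectral gap, nor do we prove a gap for walls with moving parts.

\section{The limit theorems and the spectral gap}

Subsections \ref{wip} and \ref{graze} prove Theorem \ref{general}, apart from the clause on Assumption \ref{A}, and Theorem \ref{lip}. Subsection \ref{outline} reduces Theorem \ref{smooth} to two lemmas. The counterexamples are in Section \ref{examples} and the postponed proofs are in Section \ref{additional}.

\subsection{Proof of the invariance principle}\label{wip}

Here $P$ has a spectral gap. We use the martingale decomposition of Gordin and Lif\v sic \cite{GL} and an interpolation argument that goes back to Rosenblatt \cite{Ro}.

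\begin{lemma}\label{Lq}
For $2\le q<\infty$, $(I-P)^{-1}$ is bounded on $L^q_0$, and $\|\sum_{j<n}F(V_j)\|_q\le C_q\sqrt n\,\|F\|_q$ for all $F\in L^q_0$.
\end{lemma}

\begin{proof}
Let $Q=(I+P)/2$. The parallelogram law gives $\|Qg\|^2\le\|g\|^2-\frac14\|(I-P)g\|^2$, so $\|Q\|_0<1$. The operators $g\mapsto Q^kg-\nu(g)$ therefore have exponentially small norm on $L^2$, and they have norm at most $2$ on $L^\infty$. By the Riesz--Thorin theorem their norms on $L^q$ decay exponentially. Hence $(I-P)^{-1}=\frac12\sum_kQ^k$ is bounded on $L^q_0$.

With $g=(I-P)^{-1}F$ we have
\begin{equation}\label{mart}
\sum_{j<n}F(V_j)=\sum_{j=1}^n\Delta_j+g(V_0)-g(V_n),\qquad \Delta_j=g(V_j)-Pg(V_{j-1}).
\end{equation}
The $\Delta_j$ are martingale differences, so Burkholder's inequality \cite[Theorem 2.10]{HH} gives the bound.
\end{proof}

\begin{lemma}\label{fclt}
Suppose that $\nu(F_a)=0$, $\|F_a\|_4^4=O(a^2)$, and $\Sigma(F_a)/\log a\to\Sigma$ along a sequence $a\to\infty$. Then $t\mapsto a^{-1}\sum_{j<n_at}F_a(V_j)$ converges to Brownian motion with covariance $\Sigma$. Its supremum over $[0,1]$ is bounded in $L^4$.
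\end{lemma}

\begin{proof}
Apply \eqref{mart} to $F_a$. By Lemma \ref{Lq}, $\E|g(V_0)|^4$ and $\E|\Delta_1|^4$ are $O(a^2)$. Hence, for fixed $t$,
\[
a^{-4}\,\E\max_{j\le n_at}|g(V_j)|^4+a^{-4}\sum_{j\le n_at}\E|\Delta_j|^4=O(1/\log a).
\]
The function $\Gamma(v)=\E[\Delta_1\Delta_1^{\mathsf T}\mid V_0=v]$ has mean $\Sigma(F_a)$ and $L^2$ norm $O(a)$. By Lemma \ref{Lq},
\[
\Big\|a^{-2}\sum_{j<n_at}\big(\Gamma(V_j)-\Sigma(F_a)\big)\Big\|=O\big(a^{-1}\sqrt{n_a}\big)\to0.
\]
So the summed conditional covariances of the $\Delta_j/a$ tend to $t\Sigma$ in $L^2$, and their summed fourth moments tend to $0$. These are sufficient conditions for the martingale invariance principle \cite[Theorem VIII.3.33]{JS}.

The last assertion follows from the same estimates and the inequality $\E\max_k|M_k|^4\le C(\E\langle M\rangle^2+\sum_j\E|\Delta_j|^4)$ for the martingale $M$ \cite[Theorem 2.11]{HH}.
\end{proof}

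\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{moments}, the probability that $Z(V_j)\ne Z_a(V_j)$ for some $j\le n_at$ is $O(1/\log a)$. Let $S$ be the linear interpolation of the partial sums of the $Z(V_j)$. Lemma \ref{fclt} shows that $S(n_at)/a$ converges to Brownian motion with covariance $4r^2\eta$.

Now $X_t=S(N(t))$, where $N$ is the linearly interpolated number of collisions. The gap makes the chain ergodic, so $N(t)/t\to1/\bar\tau$ almost surely. This proves part 1. Since $\eta_a$ is bounded, it also proves that $X_a$ converges if and only if $\eta_a$ does. Assumption \ref{A} is treated in Subsection \ref{last}.
\end{proof}

\subsection{Grazing collisions and the value of the diffusivity}\label{graze}

Let $f$ be a nonconstant Lipschitz wall and $W\subset\R^d$ a nonzero subspace. Write a unit velocity as
\[
v=z+\rho e,\qquad z\in W,\qquad \rho=\sqrt{1-|z|^2},
\]
where $e$ is a unit vector in $W^\perp\times\R$. Let $z,\rho$ and $z',\rho'$ refer to the two ends of a passage.

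For $Y\subset\mathbb T^d$, let $E(Y)$ be the set of passages that have at least one collision over $Y$, and whose collisions outside $Y$ all occur where $\nabla f\perp W$. Such passages may be likely for a given $z$ even when $Y$ is small. Nevertheless they produce little correlation.

\begin{lemma}\label{small}
For functions $G,G'$ of $z$,
\[
\E\big[\,|G(z)G'(z')|\,;E(Y)\big]\le C\,|Y|^{1/2}\,\|G\|\,\|G'\|,\qquad C=C(d,\Lambda).
\]
\end{lemma}

\begin{proof}
Consider a passage in $E(Y)$ with $\rho'\le\rho$, and let $(x,v)$ be its first collision over $Y$. The $W$-component of $v$ is still $z$. The vertical velocity increases by $w+w'\le2\rho$ over the whole passage, so (B1) gives $|v\cdot\bN|\le(1+\Lambda^2)\rho$. By (B3),
\[
\E\big[G(z)^2;E(Y),\ \rho'\le\rho\big]\le c_d(1+\Lambda^2)\,|Y|\int G(z)^2\rho\,d\sigma\le C|Y|\,\|G\|^2.
\]
The last step holds because, given $z$, the $\sigma$-average of $|w|$ is a fixed positive multiple of $\rho$. The Cauchy--Schwarz inequality now bounds the contribution of $\{\rho'\le\rho\}$. Time reversal preserves $E(Y)$ and gives the same bound for $\{\rho'>\rho\}$.
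\end{proof}

\begin{lemma}\label{shallow}
For every $\delta>0$ there are $\varepsilon>0$ and a symmetric set $\Omega$ of horizontal directions, of normalized measure at least $1-\delta$, with the following property. Every passage that begins or ends in $A=\{u/|u|\in\Omega,\ w<\varepsilon\}$ stays above $y=-\delta$.
\end{lemma}

\begin{proof}
Let $\Omega_L$ be the set of $\omega$ such that every segment of length $L$ parallel to $\omega$ meets $\{f>-\delta/4\}$. These open sets increase with $L$. Their union contains every direction whose linear flow on $\mathbb T^d$ is minimal, so it has full measure. Take $\Omega=\Omega_L$ with $L$ large.

Suppose that a passage beginning in $A$, with $\omega=u/|u|$, reaches $y=-\delta$. By (B1), during the descent its vertical speed is less than $\varepsilon$ and its horizontal velocity is within $(\Lambda+1)\varepsilon$ of $\omega$. The descent from $-\delta/2$ to $-\delta$ thus takes time at least $\delta/(2\varepsilon)$, which exceeds $L$ for small $\varepsilon$. During the first $L$ units of that time the particle passes over a point where $f>-\delta/4-\Lambda(\Lambda+1)\varepsilon L$. For small $\varepsilon$ this is above $-\delta/2$, a contradiction. Passages ending in $A$ are handled by time reversal.
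\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
Since $\nabla f=0$ almost everywhere on $\{f=0\}$, passages entering there contribute $pI$ to $P$. Take $W=\R^d$ and $Y_\delta=\{-\delta\le f<0\}$. By Lemma \ref{shallow}, every other passage ending in $A$ belongs to $E(Y_\delta)$. Lemma \ref{small} gives
\[
\|(P-p)(\one_AF)\|\le C|Y_\delta|^{1/2}\|F\|.
\]
Rotation invariance gives $\|Z_a\one_{A^c}\|^2\le\delta\|Z_a\|^2+O(1)$, and $|Y_\delta|\to0$ as $\delta\to0$. Consequently
\begin{equation}\label{eigen}
\|(P-p)F_a\|=o\big(\sqrt{\log a}\big)\qquad\text{whenever }|F_a|\le|Z_a|.
\end{equation}
The gap has not been used so far. Using it, we get $g=(I-P)^{-1}Z_a=Z_a/(1-p)$ and $Pg=pZ_a/(1-p)$, both up to errors $o(\sqrt{\log a})$ in $L^2$. Hence $\eta_a\to\frac{1-p^2}{(1-p)^2}I$.
\end{proof}

\subsection{Outline of the proof of the spectral gap}\label{outline}

As in the conditioning method of \cite{FZ,CFG}, we use only part of the passages. Let $A_H$ be the set of passages whose collisions all lie above $y=-H$, and put
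\[
\cE_H(g,g')=\E\big[(g(v)-g'(v'))^2;A_H\big].
\]

\begin{proposition}\label{gap}
Let $f$ be a Lipschitz wall that is $C^2$ on $\{f>-H\}$, and suppose that $f_H$ is not a cylinder. Then there is a constant $C$ such that
\begin{equation}\label{poincare}
\min_{c\in\R}\big(\|g-c\|^2+\|g'-c\|^2\big)\le C\,\cE_H(g,g')\qquad\text{for all }g,g'\in L^2(\mu).
\end{equation}
\end{proposition}

The proof works at the depth where the wall loses its last translation symmetry. Let $W(t)$ be the largest subspace along which $f_t$ is invariant. It is rational, that is, spanned by lattice vectors, since the symmetries of $f_t$ form a closed subgroup of $\mathbb T^d$. It is nonincreasing in $t$, with $W(0)=\R^d$, $W(H)=0$ and $W(t)=\bigcap_{t'<t}W(t')$.

So there is a largest $h\in[0,H)$ with $W(h)\ne0$. Put $W=W(h)$, and define $z$, $\rho$ and $E(Y)$ with respect to this subspace. The first lemma concerns velocities away from $W$, and the second concerns velocities close to $W$.

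\begin{lemma}\label{bulk}
Let $G_k,G_k'$ be functions of $z$ with $\cE_H(G_k,G_k')\to0$. There are constants $c_k$ such that $G_k-c_k$ and $G_k'-c_k$ tend to $0$ in $L^2(\{\rho\ge\varepsilon\})$ for every $\varepsilon>0$.
\end{lemma}

\begin{lemma}\label{escape}
For every $\kappa>0$ there are $\varepsilon>0$, finitely many sets $Y_i\subset\mathbb T^d$, and numbers $\pi_i>0$ with $\sum_i|Y_i|^{1/2}/\pi_i<\kappa$, such that the sets
\[
B_i=\{z:\mathbb P(E(Y_i)\cap A_H\mid z)\ge\pi_i\}
\]
cover almost all of $\{\rho<\varepsilon\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{gap}]
We first prove \eqref{poincare} for functions of $z$. If it fails, there are $G_k,G'_k$ for which the left side is $1$ and $\cE_H\to0$. Subtract the constants of Lemma \ref{bulk} and divide by a number at least $1$. We may then assume that $\|G_k\|^2+\|G_k'\|^2=1$ and that both functions tend to $0$ on each $\{\rho\ge\varepsilon\}$. By time reversal we may also assume $\|G_k\|^2\ge\frac12$.

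Expanding the square on $E(Y_i)\cap A_H$ and using Lemma \ref{small}, we get
\[
\cE_H(G_k,G_k')\ge\pi_i\|G_k\one_{B_i}\|^2-2C|Y_i|^{1/2}.
\]
Divide by $\pi_i$ and sum over $i$. This gives $\|G_k\one_{\{\rho<\varepsilon\}}\|^2\le2C\kappa+o(1)$, a contradiction for small $\kappa$.

For general $g,g'$ we use induction on $d$. If $h=0$, which is always so when $d=1$, then $W=\R^d$ and we are done.

If $h>0$, then $1\le\dim W^\perp<d$. Passages in $A_h$ conserve $z$. Their projections to $W^\perp\times\R$ are passages for the wall that $f_h$ defines on the quotient torus, and that wall is not a cylinder. Given $z$, the projected velocity has the cosine law at speed $\rho$. Apply the inductive hypothesis at level $h$ for each $z$ and integrate. With $G=\frac12\mu(g+g'\mid z)$ we obtain
\[
\|g-G\|^2+\|g'-G\|^2\le C\cE_h(g,g')\le C\cE_H(g,g').
\]
The triangle inequality gives $\cE_H(G,G)\le C'\cE_H(g,g')$. Applying \eqref{poincare} to the pair $(G,G)$ finishes the proof.
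\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Assume (a) and take $H>-\min f$. For $g'\in L^2_0$ and $g=Pg'$, inequality \eqref{poincare} gives $\|g'\|^2\le C(\|g'\|^2-\|Pg'\|^2)$, which is (b). Theorems \ref{general} and \ref{lip} show that (b) implies (c) and identify the limit.

If the wall is a cylinder along $\xi$, then $\xi\cdot u$ is conserved. So $\xi\cdot X_{a,1}=(a/\log a)\,\xi\cdot V_0$ diverges almost surely, and (c) fails.
\end{proof}

The same argument gives (b) and (c) for every wall as in Proposition \ref{gap}, so corners below the level $-H$ are allowed. Second derivatives are used only in Lemma \ref{bulk}. There it is enough that $\nabla f$ be locally Lipschitz, and $C^1$ off a closed null set. This includes tops made of tangent circular arcs, as in \cite{BKT}.

\section{Examples}\label{examples}

In this section $d=1$ and we prove Theorem \ref{counter}. We first find focusing cells that act on grazing particles as mirrors or as retroreflectors. We then alternate the two behaviors over different ranges of angles.

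\subsection{Resonant focusing cells}

Here $y$ denotes depth and $\theta=w/|u|$ is the incoming slope. Put $\kappa_m=1-\cos(\pi/m)$ for $m\ge2$.

\begin{lemma}\label{cell}
For $m\ge2$ and $\varepsilon>0$ there is $K=K(m,\varepsilon)\ge2$ with the following property. Let a cell of width $1$ be bounded, for $0\le y\le\beta\le1$, by the curves $x=\varphi(y)$ and $x=1-\varphi(y)$, where $\varphi(0)=0$ and $|\varphi'(y)-\kappa_my|\le\alpha$. If $K\alpha\le\theta\le\beta/K$, then with probability at least $1-\varepsilon$,
\[
|Z(v')/Z(v)-(-1)^m|\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Take any sequence of such cells and slopes with $K\to\infty$. Let the particle enter at a fixed distance $\chi\in(0,1)$ from the far end. Let $y_j$ be the depth of the $j$th collision and $\theta_j$ the downward slope after it, with $\theta_0=\theta$. Then $y_1=\theta(\chi-\varphi(y_1))$ and, while the particle goes from side to side,
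\[
\arctan\theta_j=\arctan\theta_{j-1}-2\arctan\varphi'(y_j),\qquad
y_{j+1}=y_j+\theta_j\big(1-\varphi(y_j)-\varphi(y_{j+1})\big).
\]
We have $\theta\to0$, $\alpha/\theta\to0$ and $\beta/\theta\to\infty$. So at depths $O(\theta)$ the sides are nearly vertical and the flights nearly horizontal.

By induction, $y_j/\theta\to\bar y_j$ and $\theta_j/\theta\to\bar y_{j+1}-\bar y_j$ as long as $\bar y_1,\dots,\bar y_j$ are positive. Here $\bar y_0=\chi-1$, $\bar y_1=\chi$ and $\bar y_{j+1}=2\cos(\pi/m)\bar y_j-\bar y_{j-1}$. The solution is
\[
\bar y_j=\frac{\chi\sin(j\pi/m)+(1-\chi)\sin((j-1)\pi/m)}{\sin(\pi/m)}.
\]
It is positive for $1\le j\le m$, with $\bar y_m=1-\chi$ and $\bar y_{m+1}=-\chi<0$. Thus the particle leaves after exactly $m$ collisions, with upward slope $(1+o(1))\theta$. Each collision reverses its horizontal direction. Bounded convergence in $\chi$ completes the proof.
\end{proof}

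\subsection{A wall with no diffusivity}

\begin{proof}[Proof of Theorem \ref{counter}, part 1]
Put $K_m=K(m,1/m)$, $\beta_2=1/10$ and $\beta_{m+1}=\alpha_m/2$. Choose the $\alpha_m$ inductively so small that
\[
L_m:=\log\frac1{K_m\alpha_m}\ge m\Big(\log\frac{K_m}{\beta_m}+\sum_{j=2}^m\log(2K_jK_{j+1})\Big).
\]
In the variable $\ell=\log(1/\theta)$, consider the bands $I_m=[\log(K_m/\beta_m),L_m]$. The gap after $I_m$ has length $\log(2K_mK_{m+1})$. So the number of bands in $[0,\ell]$ and the total length of the gaps there are both $o(\ell)$. Also, $I_m$ fills a fraction at least $1-1/m$ of $[0,L_m]$.

Let $\varphi(0)=\varphi'(0)=0$, and let $\varphi''$ be continuous, nondecreasing, and equal to $\kappa_m$ on $[\alpha_m,\beta_m]$. This is possible up to $y=0$ because $\kappa_m$ decreases to $0$. On $[0,\beta_m]$ we have $|\varphi'(y)-\kappa_my|\le\alpha_m$, so Lemma \ref{cell} applies on each band. Join the two sides by a symmetric convex arc to get a $C^2$ cell, with operator $P_1$.

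Write $\eta_\pm=(1+\zeta_\pm)/(1-\zeta_\pm)$ and $\zeta_\pm=c\pm q$. Then $q\ge0$ and $q+|c|<1$. Let $P_2$ be the operator of a cell built in the same way from $\varphi=\kappa_2y^2/2$ if $c\ge0$, and from $\varphi=\kappa_3y^2/2$ if $c<0$. Let $P_3$ be the operator of the wall $\cos x-1$ between consecutive maxima.

Form one period from scaled copies of these three cells, of widths $q$, $|c|$ and $1-q-|c|$. A passage stays in the cell that it enters, so
\[
P=qP_1+|c|P_2+(1-q-|c|)P_3 .
\]
The cells are symmetric, so $P=P^*$. Theorem \ref{smooth} gives $\|P_3\|_0<1$, and hence $\|P\|_0<1$.

Let $F_a^+$ and $F_a^-$ be the restrictions of $Z_a$ to the even and the odd bands. They have mean zero. Write $\approx$ for equality up to $o(\sqrt{\log a})$ in $L^2$. In the variable $\ell$, the measure $Z^2d\mu$ has density $4r^2(1+e^{-2\ell})^{-3/2}$, and the cutoff is at $\log(a/2r)$. Thus $Z_a\approx F_a^++F_a^-$.

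We claim that $P_1F_a^\pm\approx\pm F_a^\pm$. For one step of $P_1$, let $B$ be the event that both of the following hold:
\begin{itemize}
\item $\ell(V_0)$ lies in a band $I_m$ of the chosen parity, at distance at least $1$ from its ends and at least $1$ below the cutoff;
\item the inequality of Lemma \ref{cell} holds with $\varepsilon=1/m$.
\end{itemize}
Then $F_a^\pm(V_0)\one_{B^c}\approx0$ and $F_a^\pm(V_1)\one_B\approx\pm F_a^\pm(V_0)\one_B$. Since $F_a^\pm(V_0)$ and $F_a^\pm(V_1)$ have the same norm, also $F_a^\pm(V_1)\one_{B^c}\approx0$. Conditioning on $V_0$ proves the claim.

The same argument, with $\alpha=0$ and $\varepsilon$ arbitrarily small, gives $|c|P_2F_a^\pm\approx cF_a^\pm$. Estimate \eqref{eigen} gives $P_3F_a^\pm\approx0$. Therefore $PF_a^\pm\approx\zeta_\pm F_a^\pm$, and
\[
(I-P)^{-1}Z_a\approx\frac{F_a^+}{1-\zeta_+}+\frac{F_a^-}{1-\zeta_-}.
\]
The two terms have disjoint supports, so
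\[
\eta_a=\lambda_a\eta_++(1-\lambda_a)\eta_-+o(1),\qquad \lambda_a=\|F_a^+\|^2/\|Z_a\|^2 .
\]
The weight $\lambda_a$ is continuous in $a$. When $\log(a/2r)=L_m$, it tends to $1$ along even $m$ and to $0$ along odd $m$. So the limit set of $\eta_a$ is $[\eta_-,\eta_+]$. The last assertion follows from Theorem \ref{general}.
\end{proof}

\subsection{A continuously differentiable wall}

\begin{proof}[Proof of Theorem \ref{counter}, part 2]
Suppose first that the wall is polygonal, with all inclinations in $\pi\mathbb Q$. The reflections generate a finite group, so, given $V_0$, the chain has finitely many states. On each recurrent class the sums of $Z$ either grow linearly or are $O(\sqrt n)$ in probability. Hence $\min(|X_{a,1}|,|X_{a,1}|^{-1})\to0$ in probability.

Start from a nonflat wall $f^{(1)}$ of this kind. Given $f^{(j)}$, choose $a_j\ge j$ with
\[
\mathbb P\big(j^{-1}<|X_{a_j,1}|<j\big)<1/j.
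\]
The number of passages up to time $n_{a_j}$ is bounded, and almost every passage misses the corners. So there are small discs around the corners such that, with probability at least $1-1/j$, none of these passages meets them.

Obtain $f^{(j+1)}$ by cutting each corner with a short chord whose inclination is the mean of the two adjacent ones. Keep this and all later changes inside the discs, and leave a fixed sloping segment untouched.

The jumps of the inclination halve at each stage. So the slopes converge uniformly to a continuous function, and the limit $f$ is $C^1$ and nonconstant. For this wall $\mathbb P(j^{-1}<|X_{a_j,1}|<j)<2/j$ for all $j$, which rules out a nondegenerate normal limit.
\end{proof}

\section{Additional proofs}\label{additional}

In the next two subsections, $h$ and $W$ are as in Subsection \ref{outline}. On the closure of $\{f>-h\}$, both $f$ and $\nabla f$ are $W$-invariant and $\nabla f\perp W$. A point with $f=-h$ either lies in this closure or is critical. In particular,
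\begin{equation}\label{perp}
\bN\perp W\quad\text{on }\{f\ge-h\}.
\end{equation}
By (B1), a particle that is rising above the level $-h$ stays above it, and its $W$-component no longer changes.

\subsection{Proof of Lemma \ref{bulk}}

Fix $z_0\in W$ with $|z_0|<1$, and let $\rho_0=\sqrt{1-|z_0|^2}$. For $x_*\in\{f=-h\}$ put $v_*=z_0-\rho_0\bn(x_*)$, a unit vector by \eqref{perp}. The two rays issuing from the collision $(x_*,v_*)$ have directions $\pm z_0+\rho_0\bn(x_*)$. Both rise and are transversal to the wall.

Hence there are a ball $O$ centered at $x_*$ and a neighborhood $\mathcal V$ of $v_*$ such that, for $(x,v)\in O\times\mathcal V$, both rays climb above $-h$ before any other collision. Such a collision is the unique lowest point of a passage in $A_H$, and the other collisions of that passage preserve $z$. By (B3),
\begin{equation}\label{one}
\int_{O\times\mathcal V}\big|G_k(z(v))-G_k'(z(R_xv))\big|^2dx\,d\sigma(v)\to0 .
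\end{equation}

For $x,x'\in O$ define
\[
\Psi(z;x,x',e)=z\big(R_{x'}R_x(z+\rho e)\big).
\]
This is a $C^1$ map, equal to $z$ when $x'=x$. Fix $\bar x\in O$. Use \eqref{one} at $(x,v)$ and at $(x',R_{x'}R_xv)$. These two collisions have the same outgoing velocity, and $R_{x'}R_x$ preserves $\sigma$. We obtain
\begin{equation}\label{two}
G_k(z)-G_k\big(\Psi(z;x,x',e)\big)\to0
\end{equation}
in $L^2$ of a neighborhood of $(z_0;\bar x,\bar x,-\bn(x_*))$.

At this base point, the differential of $\Psi$ in $x'$, paired with $\xi\in W$, is
\[
2\big[(\bn\cdot v_*)(d\bn\cdot\xi)-(d\bn\cdot v_*)(\bn\cdot\xi)\big]
=2(\bn\cdot v_*)^2\,d\Big(\frac{\bn\cdot\xi}{\bn\cdot v_*}\Big)(\bar x).
\]
Suppose this vanishes for all $x_*$ and $\bar x$. Then the quotient is constant on each ball $O$, and it is zero at the center by \eqref{perp}. So $\xi\cdot\nabla f=0$ on a neighborhood of $\{f\ge-h\}$, hence on $\{f>-h-\delta\}$ for some $\delta>0$. Thus $\xi\in W(h+\delta)=0$. It follows that the images of these differentials, for finitely many pairs $(x_*,\bar x)$, span $W$.

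Compose the corresponding maps $\Psi$, with independent parameters collected in a vector $\vartheta$, to get a map $\Phi(z;\vartheta)$. Near the base point each factor is a local diffeomorphism in $z$. So \eqref{two} and the triangle inequality give $G_k(z)-G_k(\Phi(z;\vartheta))\to0$ in $L^2$ there.

The map $(z,\vartheta)\mapsto(z,\Phi(z;\vartheta))$ is a submersion at the base point, which it sends to $(z_0,z_0)$. The image of Lebesgue measure therefore dominates a multiple of Lebesgue measure on $U\times U$, for some neighborhood $U$ of $z_0$. So the variance of $G_k$ on $U$ tends to $0$.

The open unit ball of $W$ is connected, so there are constants $c_k$ with $G_k-c_k\to0$ in $L^2$ of every compact subset. Time reversal gives constants $c_k'$ for $G_k'$. Finally, $c_k-c_k'\to0$ by \eqref{one}. \qed

\subsection{Proof of Lemma \ref{escape}}

We discard the null set of $z$ for which the passage is not almost surely defined. In Steps 1--3, fix a rational subspace $0\ne T\subset W$ and an integer $M\ge1$.

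\medskip\noindent\emph{Step 1: the envelope.}
Let $\hat f(x)=\max_{t\in T}f(x+t)$. The function $f_h$ is $T$-invariant, and no $f_{h+\delta}$ is. So there are $T$-orbits on which $f$ is not constant and whose maxima tend to $-h$. Let $x_*$ be a limit of points where these maxima are attained.

Then $f(x_*)=\hat f(x_*)=-h$, and every neighborhood of the orbit $x_*+T$ meets the open set $\{f<\hat f\}$. By the remarks preceding \eqref{perp}, $\bN$ takes a single value $\bN_*\perp W$ at the points of this orbit where $f=-h$. Put $\bn_*=\bN_*/|\bN_*|$.

Let $\epsilon=1/(16(M+1))$. By compactness there is $\delta>0$ such that $|\bN-\bN_*|<\epsilon$ at all points within $\delta$ of the orbit where $\hat f-f<\delta$. Put $D=y-\hat f(x)$, and let $q$ be the projection of the velocity to $T^\perp\times\R$. Since $\hat f$ is a maximum of translates of $f$, a particle over the $\delta$-neighborhood of the orbit satisfies
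\begin{equation}\label{rate}
|\dot D-q\cdot\bN_*|\le\epsilon|q| .
\end{equation}
At a collision, $D=f-\hat f\le0$.

\medskip\noindent\emph{Step 2: a family of passages.}
Suppose that
\begin{equation}\label{split}
z=z_T+\rho b,\qquad z_T\in T,\qquad b\in W\cap T^\perp,\qquad |b|\le M.
\end{equation}
Consider the velocities $z+\rho e$ with $|e+\bn_*|<\frac12(\bn_*)_y$. For them $q=\rho(b+e)$ and $b\cdot\bN_*=0$. So $\dot D\le-\rho/4$ by \eqref{rate}, and $\dot y\le-\frac12\rho(\bn_*)_y$.

Take the lines with these velocities that cross the graph of $\hat f$ at a point within $\delta'$ of the orbit where $f<\hat f$. Here $\delta'$ is fixed and small compared with $\delta$ and $H-h$. Followed backward, such a line has $D>0$ and climbs above $-h$ before it leaves the $\delta$-neighborhood. It is therefore part of a passage that enters with the same $z$ and whose earlier collisions lie above $-h$.

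The crossing is the first point of that passage with $D=0$ and $f<\hat f$, so no passage is counted twice. By (B3), the conditional probability of this family given $z$ is at least some $2\pi_{T,M}>0$ that does not depend on $z$.

\medskip\noindent\emph{Step 3: the collisions after the crossing.}
Let $z_k$ satisfy \eqref{split}, with $\rho_k\to0$ and
\begin{equation}\label{fast}
|m\cdot z_{k,T}|/\rho_k\to\infty\quad\text{for every nonzero frequency $m$ of the torus }T/(T\cap\mathcal L).
\end{equation}
Fix $\delta''>0$ and let $Y=\{0<\hat f-f<\delta''\}$. We claim that $\mathbb P(E(Y)\cap A_H\mid z_k)\ge\pi_{T,M}$ for large $k$.

By \eqref{fast} and Weyl's criterion, for each $t_0>0$ the segments $\{tz_{k,T}:0\le t\le t_0/\rho_k\}$ become dense in that torus. So a line of the family passes arbitrarily close to a maximum of $f$ on the current $T$-orbit while its projection moves an arbitrarily short distance. Since $\dot D\le-\rho_k/4$, it hits the wall within projected distance $o(1)$ of the crossing. The point of impact satisfies $0<\hat f-f<\delta_k$, where $\delta_k\to0$ uniformly over the family.

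For fixed $K$, the lines with $|v\cdot\bN|\le K\rho_k$ at this collision have conditional probability at most $CK\,|\{0<\hat f-f<\delta_k\}|$, which tends to $0$. Discard them. If $K$ is large enough, then (B1) and $|q|\le(M+1)\rho_k$ show that for the remaining lines the projected velocity after the collision lies in the convex cone
\[
\mathcal K=\{\lambda(\bN_*+\xi):\lambda>0,\ |\xi|\le2\epsilon\}.
\]

While $q\in\mathcal K$, both $D$ and $y$ increase at rate at least $c|q|$, with $c=c(\Lambda)>0$. Further collisions near the orbit can occur only while $D\le0$, and hence at points with $\hat f-f<\delta_k$. Each of them adds a vector of $\mathcal K$ to $q$, so $q$ stays in $\mathcal K$. None occurs where $f=\hat f$, since there $\bN\perp T$ and $v\cdot\bN=q\cdot\bN>0$.

After a projected distance $o(1)$ we have $D>0$. The particle then flies freely until it is above $-h$, because $\delta'$ is small compared with $\delta$. So every collision of the passage lies over $Y$ or above $-h$, at least one lies over $Y$, and all lie above $-H$. By \eqref{perp}, this proves the claim.

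\medskip\noindent\emph{Step 4: a finite cover.}
Enumerate the countably many pairs $(T,M)$ by $i=1,2,\dots$, and put $\pi_i=\pi_{T,M}$. This number does not depend on $\delta''$, while $|Y|\to0$ as $\delta''\to0$. So we can choose $Y_i$ as in Step 3 with $|Y_i|^{1/2}/\pi_i<2^{-i}\kappa$.

Suppose that no finite union of the $B_i$ covers almost all of a set $\{\rho<\varepsilon\}$. Then there are $z_k\notin B_1\cup\dots\cup B_k$ with $\rho_k\to0$. Pass to a subsequence along which $m\cdot z_k/\rho_k$ converges in $[-\infty,\infty]$ for every frequency $m$ of $W/(W\cap\mathcal L)$.

The frequencies with a finite limit form a group, which contains every frequency in its linear span. Let $T$ be the orthogonal complement of that span in $W$. It is rational, and it is nonzero because $|z_k|\to1$. The component of $z_k$ orthogonal to $T$ is $O(\rho_k)$, so \eqref{split} holds for some $M$.

Every nonzero frequency of $T/(T\cap\mathcal L)$ is the restriction of a frequency outside the group, so \eqref{fast} holds too. By Step 3, $z_k$ lies in one fixed $B_i$ for all large $k$, a contradiction. \qed

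\subsection{Assumption \ref{A} and the mean exit time}\label{last}

\begin{proof}[End of the proof of Theorem \ref{general}]
Let $F_a$ be as in Assumption \ref{A}, and put $U_a=a^{-1}\sum_{j\le N_{a,t}}F_a(V_j)$. By \eqref{moments}, $\|F_a\|_4^4=O(a^2)$ and $\|F_a-\xi\cdot Z_a\|^2=O(\log\log a)$.

Along any sequence with $\eta_a\to\eta$, Lemma \ref{fclt} and the limit $N_{a,t}/n_a\to t/\bar\tau$ show that $U_a$ tends to a centered normal law of variance $t\cD_0\,\xi\cdot\eta\xi$. It suffices to bound $\E|U_a|^3$. Indeed, it then follows that $\E U_a^2-t\cD_0\,\xi\cdot\eta_a\xi\to0$.

For large $K$, the event $N_{a,t}\ge Kn_a$ forces $\sum_{j<Kn_a}\min(\tau_b(V_j),1)$ below half of its mean. By Lemma \ref{Lq} with $q=32$, this has probability $O(K^{-16})$. On $\{N_{a,t}<2Kn_a\}$, Lemma \ref{fclt} and stationarity bound $|U_a|$ by a variable of $L^4$ norm $O(K)$. H\"older's inequality gives
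\[
\E\big[|U_a|^3;Kn_a\le N_{a,t}<2Kn_a\big]=O(K^{-1}).
\]
Summing over dyadic $K$ gives the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exit}]
Let $a=L$, and let $\mathcal T$ be the exit time. The definition of $\Sigma$ gives $\liminf\eta_a\ge(1-\|P\|_0^2)/4>0$. Along a sequence with $\eta_a\to\eta$, the variable $\mathcal T/n_a$ converges in law to a Brownian exit time of mean $1/(\cD_0\eta)$. It remains to prove uniform integrability.

Choose $K$ so that, with $n=\lceil Kn_a\rceil$, we have $\mathbb P(|S(n)|\le2a)\le1/16$ for large $a$. The operator
\[
Qg(v)=\E\big[g(V_n);|S(n)|\le2a\mid V_0=v\big]
\]
satisfies $\|Q\|\le1$ and $\|Q1\|\le1/4$. Fix $j$ with $\|P\|_0^j\le1/4$, so that $\|QP^j\|\le1/2$. The probability of no exit in the first $k(n+j)$ flights is then at most $2^{-k}$.

A flight spends time at most $(2r+\min(|Z|,2a))/s$ inside the interval. This function has mean $O(1)$ and squared norm $O(\log a)$. By Lemma \ref{Lq}, its sum over $k(n+j)$ flights has $L^2$ norm $O(kn_a)$. H\"older's inequality gives
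\[
\E(\mathcal T/n_a)^{3/2}\le C\sum_{k\ge1}k^{3/2}2^{-k/4}<\infty. \qedhere
\]
\end{proof}

\end{document}
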